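\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cla}{Claim}
\newtheorem{Def}{Definition}
\newtheorem*{Rems}{Remarks}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Var{\mathrm{Var}}
\def\SM{\mathcal{S}}
\def\AM{\mathcal{A}}
\def\EM{\mathcal{E}}
\def\ceil#1{\lceil#1\rceil}
\def\floor#1{\lfloor#1\rfloor}

\begin{document}

\title{Sharp Asymptotics, Fluctuations and Optimal Strategies for the Longest Increasing Subsequence with $k$ Card Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $k$-card-minimum model a permutation is dealt from an $n$-card deck by repeatedly sampling $k$ of the remaining cards and removing the lowest. Travers showed that, for $k=o(n)$, the length $L$ of the longest increasing subsequence lies asymptotically between $\frac12\sqrt{kn}$ and $4e\sqrt{kn}$. We prove that $L=2\sqrt{kn}+O(k^{5/6}n^{1/6})$, in the sense of all moments and uniformly in $1\le k\le n$. For $k=o(n)$ we show that the variance of $L$ has order $k^{2/3}n^{1/3}$, and that $L$ is asymptotically normal if also $k\to\infty$.

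We also answer the question of Travers whether $L=O(\sqrt{kn})$ under every rule for choosing among the $k$ cards. For $k=o(n)$ the best rule achieves $(B_k+o(1))\sqrt{kn}$, where $B_k$ is the value of an explicit variational problem, $2<B_k<4$ for $k\ge2$, and $B_k\to4$.
\end{abstract}

\section{Introduction}

Take a deck of cards numbered $1,\dots,n$ and deal it out one card at a time. If each card dealt is uniform among those left, the result is a uniform permutation. Travers \cite{Tr} studied what happens when the dealer is shown $k$ random cards at every step and may decide which of them to deal.

\begin{Def}
Let $D_1=\{1,\dots,n\}$. At step $t=1,\dots,n$, a list of $k$ independent uniform samples from $D_t$ is \emph{offered}. One offered card $C_t$ is removed, leaving $D_{t+1}=D_t\setminus\{C_t\}$. A \emph{$(k,n)$ strategy} specifies $C_t$ as a function of the offered list and of $C_1,\dots,C_{t-1}$. The \emph{$k$-card-minimum ($k$CM) procedure} is the strategy that always removes the lowest offered card.
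\end{Def}

Our subject is the length $L$ of the longest increasing subsequence of $(C_1,\dots,C_n)$, first for the $k$CM procedure and then for the best strategy.

\subsection{Summary of Results and Comparison to Known Bounds}

For $k=1$ the permutation is uniform, so $L\sim2\sqrt n$ \cite{LS,VK}, with Tracy--Widom fluctuations of order $n^{1/6}$ \cite{BDJ}. For the $k$CM procedure with $k=o(n)$, Travers proved that $L/\sqrt{kn}$ is asymptotically confined to $[1/2,4e]$. He also proved that
\begin{equation}\label{eq:TrVar}
\Var(L)\le n/4\quad\mbox{for all }k,n,
\end{equation}
and deduced that $L/\E L\to1$ when $k\to\infty$. He left the constant undetermined, and asked whether a bound $L\le B\sqrt{kn}$, with $B$ absolute, holds with high probability for all strategies. We know of no later improvement of these results.

We show that the constant is $2$, both for fixed and for growing $k$, with an explicit error term. We replace (\ref{eq:TrVar}) by the correct order $k^{2/3}n^{1/3}$ and prove a central limit theorem for growing $k$. Finally, we find the first-order performance of the best strategy for every $k$. In particular, every $B>4$ works in Travers' question and no $B<4$ does.

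\subsection{Motivation and Related Work}

Jasi\'nska and R\'ath \cite{JR} found the permuton limit of the $k$CM model for fixed $k$ and confirmed that its band structure resembles that of the Mallows model. The density $h''(a+b)/m$ in Section \ref{sec:change} is their permuton in other coordinates. Permuton convergence does not control $L$ on the scale $\sqrt n$, but it suggests a comparison with independent points, for which Deuschel and Zeitouni \cite{DZ} gave a variational formula. First-order comparisons of this kind were made by Mueller and Starr \cite{MS} for Mallows permutations and by Borga and Dubach \cite{BD} for Luce permutations. For the Mallows model with parameter $q$, Bhatnagar and Peled \cite{BP} used a block decomposition to show that $L\sim n\sqrt{1-q}$ when $q\to1$ and $n(1-q)\to\infty$, and Basu and Bhatnagar \cite{BB} proved a central limit theorem for fixed $q<1$.

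Our comparison is a change of measure on blocks of about $n/k$ steps, and it is accurate on the scale of the fluctuations. It leads to a problem resembling last passage percolation in a thin strip, and we borrow several ideas from that subject. Gaussian limits were obtained by cutting a strip into independent pieces by Chatterjee and Dey \cite{CD} and by Dey, Joseph and Peled \cite{DJP}. The order of the variance in a strip was found by Basu and Ganguly \cite{BG}. The deduction of transversal estimates from tail bounds goes back to Johansson \cite{Jo}, and the device of extending paths to fixed endpoints is used by Basu, Sidoravicius and Sly \cite{BSS}. In our problem no strip is imposed, so the confinement of the optimal subsequence has to be proved.

\section{Statement of Results}

We state the results for the $k$CM procedure first, and then those for general strategies. The former are proved in Sections \ref{sec:block} and \ref{sec:LIS}, and the latter in Section \ref{sec:opt}. Our notation is as follows.
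\begin{itemize}
\item $[n]=\{1,\dots,n\}$, $x_+=\max\{x,0\}$ and $\|X\|_p=(\E|X|^p)^{1/p}$.
\item $\P$, $\E$ and $\Var$ refer to the $k$CM procedure, unless another strategy $\SM$ is indicated.
\item $c$ and $C$ are positive constants that may change from line to line. They never depend on $k$ or $n$.
\end{itemize}

\subsection{Scaling of $L$}

\begin{The}[Law of Large Numbers]\label{thm:LLN}
For each $p\ge1$ there is a constant $C_p$ such that, for all $1\le k\le n$,
\[
\big\|L-2\sqrt{kn}\big\|_p\le C_p\,k^{5/6}n^{1/6}.
\]
In particular, $L/\sqrt{k_nn}\to2$ in probability and in mean whenever $k_n=o(n)$.
\end{The}

\subsection{Fluctuations of $L$}

\begin{The}\label{thm:Var}
There are absolute constants $c,C>0$ such that, for $1\le k\le cn$,
\[
c\,k^{2/3}n^{1/3}\le\Var(L)\le C\,k^{2/3}n^{1/3}.
\]
\end{The}

\begin{The}[Central Limit Theorem]\label{thm:CLT}
If $k_n\to\infty$ and $k_n=o(n)$, then $(L-\E L)/\sqrt{\Var(L)}$ converges in distribution to a standard normal variable.
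\end{The}

\begin{Rems}~
\begin{enumerate}
\item The order of the error in Theorem \ref{thm:LLN} is attained at $k=1$, by \cite{BDJ}, and at $k=n$, since $L\le n$.
\item The conclusion of Theorem \ref{thm:CLT} fails for $k=1$. We do not identify the limit law for fixed $k\ge2$.
\end{enumerate}
\end{Rems}

\subsection{Optimality Results}

For an absolutely continuous function $y$ on $[0,1]$, let $v_y(x)=y'(x)-(y(x)/x)^k$. Let $\AM_k$ be the set of such functions with $0\le y(x)\le x$ and $v_y\ge0$ almost everywhere, and define
\[
B_k=\sup_{y\in\AM_k}\;2\int_0^1\sqrt{v_y(x)/x}\,dx .
\]
Here $ny(x)$ represents the number of cards that could still extend the subsequence when $nx$ cards remain.

\begin{The}\label{thm:opt}
Let $k_n=o(n)$.
\begin{itemize}
\item[(i)] For any $(k_n,n)$ strategies $\SM_n$, \ $\E^{\SM_n}\big(L/\sqrt{k_nn}-B_{k_n}\big)_+\to0$.
\item[(ii)] There are $(k_n,n)$ strategies $\SM_n$ with $\E^{\SM_n}\big|L/\sqrt{k_nn}-B_{k_n}\big|\to0$.
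\end{itemize}
\end{The}

\begin{Prop}\label{prop:Bk}
We have $B_1=2$, and $3\sqrt2-2\le B_k<4$ for $k\ge2$. As $k\to\infty$, the difference $4-B_k$ has order $(\log k)/k$.
\end{Prop}

Since $3\sqrt2-2>2$, the $k$CM procedure misses the optimum by a constant factor for every $k\ge2$. This factor tends to $2$ as $k\to\infty$.

\section{Analysis of a Single Block}\label{sec:block}

In this section we cut the $k$CM procedure into blocks and estimate the contribution of one block to $L$.
\begin{itemize}
\item Section \ref{sec:prelim} defines the blocks and states the estimate, Proposition \ref{prop:block}.
\item Section \ref{sec:poisson} proves its analogue for Poisson points.
\item Section \ref{sec:change} compares a block with Poisson points.
\item Section \ref{sec:blockproof} completes the proof.
\end{itemize}

\subsection{Preliminaries}\label{sec:prelim}

\subsubsection{Ranks}

The \emph{rank} of a card is its position in the current deck, counted so that the highest card has rank $1$. When $m$ cards remain, the $k$ offered ranks are independent and uniform on $[m]$, whatever happened before. So in the $k$CM procedure the removed rank is at most $j$ with probability $(j/m)^k$. As observed in \cite{Tr}, the ranks removed at different steps are independent.

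\subsubsection{The Uniform Case}

A \emph{chain} is a set of points in the plane that is totally ordered coordinatewise. We use the following known results.

\begin{The}[Baik, Deift and Johansson \cite{BDJ}]\label{thm:BDJ}
Let $\ell$ be the size of the longest chain of a homogeneous Poisson process in an axis-parallel rectangle, with $t^2$ points on average.
\begin{itemize}
\item[(i)] As $t\to\infty$, $(\ell-2t)/t^{1/3}$ converges to the Tracy--Widom law, which gives positive mass to every half-line $(x,\infty)$.
\item[(ii)] $\P(|\ell-2t|>xt^{1/3})\le Ce^{-cx}$ for $t\ge1$ and $x\ge0$.
\item[(iii)] For a uniform $n$-permutation, all moments of $(L-2\sqrt n)/n^{1/6}$ converge to those of the Tracy--Widom law.
\end{itemize}
\end{The}

Part (ii) is a weak form of \cite[Lemma 7.1]{BDJ} (see also \cite[Section 2.1]{DJP}), with the far upper tail covered by the first moment bound $\P(\ell\ge j)\le t^{2j}/j!^2$. Part (iii) gives Theorems \ref{thm:LLN}, \ref{thm:Var} and \ref{thm:opt} for $k=1$. In their proofs we therefore assume $k\ge2$, and we write
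\[
\theta=k-1,\qquad\gamma=1/\theta\in(0,1].
\]

\subsubsection{Blocks and a Potential Function}

For $i\ge0$ let $m_i=\ceil{n2^{-i\gamma}}$ and $w_i=m_i/\theta$. \emph{Block $i$} consists of the steps that reduce the deck from $m_i$ to $m_{i+1}$ cards. There are at most $w_i+1$ of them.

Let $0\le r\le m_i$, and consider the top $r$ cards at the start of block $i$. Let $I$ be an increasing subsequence, possibly empty, made of such cards removed during the block. Let $\rho(I)$ count those of the $r$ cards that survive the block and are higher than every card of $I$. For $0\le r'\le m_{i+1}$ put
\[
X_i(r,r')=\max_I\big\{|I|-(r'-\rho(I))_+\big\}.
\]
Let $F_i(r)$ be the length of the longest increasing subsequence that these $r$ cards form in the final permutation. Then $F_i(r)=\max_I\{|I|+F_{i+1}(\rho(I))\}$. Since $F_{i+1}$ is nondecreasing and $1$-Lipschitz, this gives
\begin{equation}\label{eq:rec}
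F_i(r)=\max_{r'}\{X_i(r,r')+F_{i+1}(r')\},\qquad L=F_0(n).
\end{equation}

We center $X_i$ by a potential. Let $K\ge2$ be an absolute constant, to be chosen in Section \ref{sec:blockproof}. For $0\le r\le m\le n$ define
\[
\alpha(m)=m^{-\theta}-\tfrac12n^{-\theta},\qquad\beta(m,r)=r^{-\theta}-\alpha(m),
\]
with $\beta(m,0)=\infty$. Let $\hat\beta(m,r)$ be the point of $[\alpha(m)/K,K\alpha(m)]$ nearest to $\beta(m,r)$, and set
\begin{align*}
\Phi(m,r)&=\sqrt k\,\big[(2\alpha(m))^{-\gamma/2}+(2\hat\beta(m,r))^{-\gamma/2}\big],\\
Y_i(r,r')&=X_i(r,r')-\Phi(m_i,r)+\Phi(m_{i+1},r').
\end{align*}
Note that $\Phi(n,n)=2\sqrt{kn}$. The array $Y_i$ is a function of the ranks removed in block $i$, so $Y_0,Y_1,\dots$ are independent.

The \emph{central rank} $r_i^*=\ceil{(2\alpha(m_i))^{-\gamma}}$ solves $\beta=\alpha$ up to rounding, and $r_0^*=n$. A rank $r$ at the start of block $i$ is \emph{$A$-near} if $|r-r_i^*|\le Aw_i^{5/6}$. We write $Y_i^*=Y_i(r_i^*,r_{i+1}^*)$.

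\begin{Prop}\label{prop:block}
The constant $K$ can be chosen so that the following hold for all $p\ge1$.
\begin{itemize}
\item[(a)] If $w_i$ is large enough, there is a function $\xi_i\ge0$ of $Y_i$, with $\|\xi_i\|_p\le C_p$, such that for all $r,r'$,
\[
w_i^{-1/6}\,Y_i(r,r')\le\xi_i-c\min\big\{(r-r_i^*)^2w_i^{-5/3},\,w_i^{1/3}\big\}.
\]
\item[(b)] If $r,r'$ are $A$-near and $w_i$ is large enough in terms of $A$, then $\|Y_i(r,r')\|_p\le C_{p,A}\,w_i^{1/6}$.
\item[(c)] For each $x$ there is $c(x)>0$ such that $\P(Y_i^*>xw_i^{1/6})\ge c(x)$ if $w_i$ is large enough in terms of $x$.
\end{itemize}
\end{Prop}

\subsection{Estimates for Poisson Points}\label{sec:poisson}

Fix $c_0\in(0,1/2]$ and $C_0\ge1$. Constants in this subsection may depend on both, unless we say otherwise. Let $W$ be large, $\epsilon=W^{-2/3}$ and $c_0W\le T\le W/c_0$. We work in the strip $[0,T]\times\R$. The \emph{offset} of a point $z=(u,v)$ is $d(z)=(v-u)/W^{2/3}$, and we put $\varphi(x)=\min\{x^2,W^{2/3}\}$.

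For $z\le z'$, let $\ell(z,z')$ be the size of the longest chain of a given point set in the rectangle with corners $z,z'$. Let $|z'-z|$ be the sum of the two side lengths, and define
\[
\EM_\nu(z,z')=\frac{\ell(z,z')-\sqrt\nu\,|z'-z|}{W^{1/3}},\qquad\EM=\EM_1.
\]
For a Poisson process of constant intensity $\nu\in[1/2,2]$, let $M^\nu_{ij}$ be the supremum of $\EM_\nu(z,z')$ over pairs $z\le z'$ in the strip with $\floor{d(z)}=i$, $\floor{d(z')}=j$ and $z$ on the left boundary. Define $\widetilde M^\nu_{ij}$ in the same way, requiring instead that $z'$ be on the right boundary.

\begin{Cla}\label{cla:M}
There is $c'>0$, depending only on $c_0$, such that for $x\ge0$ and $|i|,|j|=O(W^{1/3})$,
\[
\P\big(M^\nu_{ij}>x-c'\varphi(i-j)\big)\le Ce^{-cx}.
\]
The same holds for $\widetilde M^\nu_{ij}$.
\end{Cla}

\begin{proof}
Extend the process to the plane. Let $z_-$ be the point with abscissa $-T$ and offset $i$, and $z_+$ the point with abscissa $2T$ and offset $j$. For any pair $z,z'$ in the supremum, the rectangles from $z_-$ to $z$ and from $z'$ to $z_+$ have sides of order $W$ differing by at most $W^{2/3}$. By Theorem \ref{thm:BDJ}(ii), each of $\EM_\nu(z_-,z)$ and $\EM_\nu(z',z_+)$ is at least $-C$ with probability at least $1/2$.

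By approximation we may restrict the supremum to finitely many pairs. Order them by the abscissa of $z'$. The event that a given pair is the first with $\EM_\nu(z,z')>y$ is independent of its two connecting rectangles. Concatenating chains therefore gives
\[
\P(M^\nu_{ij}>y)\le4\,\P\big(\EM_\nu(z_-,z_+)>y-2C\big).
\]
The rectangle from $z_-$ to $z_+$ has sides $a=3T$ and $b=3T+(j-i)W^{2/3}$, both of order $W$ if any pair exists. Moreover
\[
a+b-2\sqrt{ab}\ge\frac{(a-b)^2}{2(a+b)}\ge2c'W^{1/3}\varphi(i-j).
\]
Now apply Theorem \ref{thm:BDJ}(ii). For $\widetilde M^\nu_{ij}$, order the pairs by decreasing abscissa of $z$.
\end{proof}

\begin{Lem}\label{lem:upper}
Take a Poisson process in the strip with intensity at most $1+\epsilon-c_0\epsilon\varphi(d(z))$. There is $c_1>0$, depending only on $c_0$, such that
\[
\zeta=\sup\big\{\EM(z,z')+c_1\varphi(d(z))+c_1\varphi(d(z'))\big\}
\]
satisfies $\P(\zeta>x)\le Ce^{-cx}$. The supremum is over $z\le z'$ on the left and right boundaries respectively, with ordinates in $[-C_0W,C_0W]$.
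\end{Lem}

\begin{proof}
In the region $|d|\ge|j|-1$ we have $\varphi(d)\ge\varphi(j)/2-1$, so the intensity is at most $\nu_j=1+2\epsilon-c_0\epsilon\varphi(j)/2$. For each integer $j$, couple a process of constant intensity $\nu_j$ so that it contains ours in this region.

Join the points of a longest chain from $z$ to $z'$ into a polygonal path, and split the path at a point $z''$ where $|d|$ is smallest. Let $i,j,l$ be the integer parts of the offsets of $z,z'',z'$. Since $\sqrt{\nu_j}-1\le\epsilon-c_0\epsilon\varphi(j)/4$ and $c_0W\le|z'-z|\le CW$,
\[
\EM(z,z')\le M^{\nu_j}_{ij}+\widetilde M^{\nu_j}_{jl}+C-c_0^2\varphi(j)/4.
\]
Let $S=\varphi(i)+\varphi(j)+\varphi(l)$. Because $\varphi(x+y)\le2\varphi(x)+2\varphi(y)$, we can choose $c_1$ in terms of $c_0$ so that $c'\varphi(i-j)+c'\varphi(j-l)+c_0^2\varphi(j)/4\ge3c_1S$. Also $\varphi(d(z))+\varphi(d(z'))\le2S+4$. Hence
\[
\zeta\le C+\max_{i,j,l}\Big\{\big(M^{\nu_j}_{ij}+c'\varphi(i-j)\big)+\big(\widetilde M^{\nu_j}_{jl}+c'\varphi(j-l)\big)-c_1S\Big\}.
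\]
The indices are $O(W^{1/3})$, so $\sum_{i,j,l}e^{-cS}\le C$. Claim \ref{cla:M} and a union bound finish the proof.
\end{proof}

\begin{Lem}\label{lem:lower}
Let $z,z'$ lie on the left and right boundaries, with offsets in $[-A,A]$. Take a Poisson process with intensity at least $1-\epsilon(1+d^2)/c_0$ in the rectangle between them. Then, with constants depending also on $A$:
\begin{itemize}
\item[(i)] $\P(\EM(z,z')<-x)\le Ce^{-cx}$ for $x\ge0$.
\item[(ii)] $\P(\EM(z,z')>x)\ge c(x)>0$ for each $x$, if $W$ is large in terms of $x$.
\end{itemize}
\end{Lem}

\begin{proof}
We may assume that the process is obtained from one of unit intensity by deleting each point independently, with probability at most $\epsilon(1+d^2)/c_0$.

(i) Let $y\le W^{2/3}$ exceed a large constant. Before the deletions, two statements hold outside an event of probability $Ce^{-cy}$. First, $\EM(z,z')>-c'y/2$, by Theorem \ref{thm:BDJ}(ii). Second, every path from $z$ to $z'$ that reaches offset $\pm\sqrt y$ has at most $|z'-z|-c'yW^{1/3}/2$ points. To see this, split the path at that offset and apply Claim \ref{cla:M} to both parts, for each of which $\varphi\ge y/2$.

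So there is a chain of $\ceil{(|z'-z|-c'yW^{1/3}/2)_+}$ points, all with $|d|\le\sqrt y$. Each is deleted with probability at most $2\epsilon y/c_0$. By Chernoff's bound, at most $CyW^{1/3}$ are deleted, except with probability $e^{-cy}$. Thus $\P(\EM(z,z')<-Cy)\le Ce^{-cy}$. Larger $y$ need not be considered, since always $\EM(z,z')\ge-CW^{2/3}$.

(ii) As in \cite[Section 2.1]{DJP}, we concatenate short pieces. Divide the segment $zz'$ into $J$ equal pieces. Translate each to start at the origin, and apply Theorem \ref{thm:BDJ}(i) and Claim \ref{cla:M} with $W/J$ in place of $W$. With probability at least $c$, the rectangle of a given piece contains a chain of at least $|z'-z|/J+(W/J)^{1/3}$ points along which $v-u$ stays within $C(W/J)^{2/3}$ of its initial value. Here $c$ and $C$ do not depend on $J$, provided $W$ is large in terms of $J$.

With probability at least $c^J$ we thus have a chain of $\ceil{|z'-z|+J^{2/3}W^{1/3}}$ points with $|d|\le C$. By Markov's inequality, with conditional probability at least $1/2$ it loses at most $CW^{1/3}$ points, with $C$ again independent of $J$. Choose $J$ so that $J^{2/3}>x+C$.
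\end{proof}

\subsection{A Change of Measure}\label{sec:change}

Fix a block $i$ with $w_i$ large. Write $m=m_i$, $m'=m_{i+1}$, $w=w_i$, $W=\sqrt w$ and $\epsilon=W^{-2/3}=w^{-1/3}$. Constants may depend on $K$ unless they are called absolute. An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability at most $Ce^{-cw^{1/6}}$. Define
\[
\Lambda(x)=w(x/m)^k,\qquad h(s)=m(1+s)^{-\gamma},\qquad\mu(s)=\frac{1+\gamma}{1+s},
\]
and $s_j=h^{-1}(j)=(m/j)^\theta-1$. Then $h'=-\Lambda(h)$ and $\Lambda'(h)=\mu$. On $[0,m]$ we have $0\le\Lambda'\le2$ and $0\le\Lambda''\le2/w$. On any bounded range of $s\ge0$ we have $cw\le|h'|\le w$. In particular $s_{m'}=1+O(1/w)$.

Label the cards $1,\dots,m$ by their ranks at the start of the block. Run the procedure in continuous time $a$, removing the card of current rank $j$ at rate $\lambda_j=\Lambda(j)-\Lambda(j-1)$. The order of removal then has the $k$CM law. Let $a_j$ be the removal time of card $j$, and let $Z_j(a)$ count the cards among $1,\dots,j$ present at time $a$. While card $j$ is present, its rank is $Z_j(a)$.

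Independently, let $b_1>\dots>b_m$ be the ordered values of $m$ independent variables with tail $\P(b>s)=h(s)/m$. Increasing subsequences correspond to chains of the points $(a_j,b_j)$. Call card $j$ \emph{low} if $s_j\le4K$. The low cards are $j_0+1,\dots,m$ for some $j_0$, and there are at most $Cw$ of them. Let $\Pi$ be the set of points of low cards in the window $[0,2]\times[0,3K]$.

\begin{Cla}\label{cla:conc}
For $j\ge j_0$ and $x\ge0$,
\[
\P\Big(\sup_{a\le2}|Z_j(a)-h(a+s_j)|>xW\Big)+\P\big(\min\{|b_j-s_j|,1\}>x/W\big)\le Ce^{-cx}.
\]
\end{Cla}

\begin{proof}
The process $Z_j$ drops by one at rate $\Lambda(Z_j)\le w$. So $Z_j(a)-j+\int_0^a\Lambda(Z_j)$ is a martingale with unit jumps and predictable variation at most $2w$ on $[0,2]$. Bernstein's inequality for martingales, followed by Gronwall's inequality with $\Lambda'\le2$, bounds the first term. The number of $b_l$ exceeding $s$ is binomial, with mean $h(s)$ and variance at most $m-h(s)\le ws$. Bernstein's inequality at $s=s_j\pm x/W$ bounds the second term.
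\end{proof}

Let $\Q$ be the law under which the $b_j$ and the cards $1,\dots,j_0$ behave as before, while each low card $j$ is removed independently at rate $\mu(a+b_j)$. If all cards were removed in this way, the points would be an independent sample of size $m$ from the density $h''(a+b)/m$. W.v.h.p.\ every card with $b_j\le3K$ is low, so $\Pi$ agrees with such a sample in the window. The number of sample points in the window is binomial with mean of order $w$. Comparing this number with Poisson variables gives the following.
\begin{equation}\label{eq:sandwich}
\parbox{0.85\textwidth}{Under $\Q$, the set $\Pi$ can be coupled so that w.v.h.p.\ it lies between two Poisson processes on the window with intensities $(1\pm\epsilon)h''(a+b)$.}
\end{equation}

\begin{Lem}\label{lem:transfer}
Let $\zeta$ be a real function of $\Pi$.
\begin{itemize}
\item[(i)] Suppose that $\zeta\le Cw$, and $\Q(\zeta>x)\le Ce^{-cx}+Ce^{-cw^{1/6}}$ for all $x\ge0$. Then $\|\zeta_+\|_p\le C_p$ under $\P$.
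\item[(ii)] For each $\delta>0$ there is $\delta'>0$ such that, for $w$ large in terms of $\delta$, $\Q(\zeta>0)\ge\delta$ implies $\P(\zeta>0)\ge\delta'$.
\end{itemize}
\end{Lem}

\begin{proof}
For a low card $j$ present at time $a$, abbreviate its two rates by $\lambda=\lambda_{Z_j(a)}$ and $\mu=\mu(a+b_j)$. Sums below run over these cards, and integrals over $a\in[0,2]$. Put $V=\int\sum(\lambda-\mu)^2$. Since $\mu(a+s_j)=\Lambda'(h(a+s_j))$,
\[
|\lambda-\mu|\le\frac2w\big(|Z_j(a)-h(a+s_j)|+1\big)+2\min\{|b_j-s_j|,1\}.
\]
By Claim \ref{cla:conc} and Minkowski's inequality, $\|V\|_p\le C_p$ under $\P$ for every $p$.

We also have $\E_\Q V\le C$. Indeed, given the $b_l$, under $\Q$ the difference $Z_j(a)-Z_{j_0}(a)$ is a sum of independent indicators with means $g(b_l)$, $j_0<l\le j$. Here $g(s)=h'(a+s)/h'(s)$ is monotone, $2$-Lipschitz and $[0,1]$-valued. Replacing each $b_l$ by $s_l$ changes the sum of the means by $O(W)$ in the norm $\|\cdot\|_2$. Comparison with an integral gives $\sum_lg(s_l)=h(a+s_j)-h(a+s_{j_0})+O(1)$. As $Z_{j_0}$ has the same law under both measures, $\|Z_j(a)-h(a+s_j)\|_2\le CW$ under $\Q$, as required.

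Let $G$ be the event that all the rates $\lambda,\mu$ up to time $2$ exceed a small constant. It is implied by $Z_{j_0}(2)\ge h(4K+3)$ and $b_{j_0}\le4K+1$, so it holds w.v.h.p.\ under both measures. The likelihood ratio up to time $2$ is
\[
R=\frac{d\P}{d\Q}=\prod\frac\lambda\mu\cdot\exp\Big(-\int\sum(\lambda-\mu)\Big),
\]
where the product is over removals of low cards, with the rates taken just before removal. Let $\widetilde R$ be the same expression with $\lambda^2/\mu$ in place of $\lambda$. It too is a likelihood ratio, so $\E_\Q\widetilde R=1$, and
\[
R^2=\widetilde R\,\exp\Big(\int\sum(\lambda-\mu)^2/\mu\Big).
\]
By Cauchy--Schwarz, for any event $E$ determined by $\Pi$ and any $y>0$,
\begin{equation}\label{eq:CS}
\P(E)\le e^{Cy}\,\Q(E)^{1/2}+\P(V>y)+\P(G^c).
\end{equation}
The same argument gives (\ref{eq:CS}) with $\P$ and $\Q$ exchanged.

For (i), let $1\le x\le Cw$ and $E=\{\zeta>x\}$, so that $\Q(E)\le Ce^{-cx^{1/6}}$. Taking $y$ to be a small multiple of $x^{1/6}$ gives $\P(\zeta>x)\le C_qx^{-q}$ for every $q$. For (ii), use the exchanged inequality with $y$ so large that $\Q(V>y)\le\delta/3$.
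\end{proof}

\subsection{Proof of the Block Estimate}\label{sec:blockproof}

We keep the notation of Section \ref{sec:change}. Multiply the quantities $\alpha,\beta$ of Section \ref{sec:prelim} by $m^\theta$. At the start and at the end of the block they become
\begin{align*}
\alpha_0&=m^\theta\alpha(m)\in[\tfrac12,1),&\beta_0(r)&=1+s_r-\alpha_0,\\
\alpha_1&=\alpha_0+s_{m'},&\beta_1(r')&=1+s_{r'}-\alpha_1.
\end{align*}
With $f(x)=\sqrt{km}\,(2x)^{-\gamma/2}$, and hats denoting truncation as before,
\[
\Phi(m,r)=f(\alpha_0)+f(\hat\beta_0(r)),\qquad\Phi(m',r')=f(\alpha_1)+f(\hat\beta_1(r')).
\]
The derivative $|f'(x)|=\sqrt{1+\gamma}\,W(2x)^{-1-\gamma/2}$ has order $W$ on compact subsets of $(0,\infty)$. Where no truncation occurs, a unit change of rank changes $\beta_0$ or $\beta_1$ by $O(1/w)$. Hence, for large $w$:
\begin{equation}\label{eq:Lip}
\parbox{0.85\textwidth}{$\Phi(m,\cdot)$ and $\Phi(m',\cdot)$ are nondecreasing and $1$-Lipschitz, and all their values lie in one interval of length $CW$.}
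\end{equation}

Give the point $(a,b)$ the coordinates $\alpha=\alpha_0+a$ and $\beta=1-\alpha_0+b$, and map it to
\[
z(\alpha,\beta)=(u,v)=\big(f(\alpha_0)-f(\alpha),\,f(\alpha_0)-f(\beta)\big).
\]
This map preserves chains. It carries the intensity $h''(a+b)=km\gamma^2(\alpha+\beta)^{-2-\gamma}$ to
\[
\psi=\frac{h''(a+b)}{f'(\alpha)f'(\beta)}=\Big(1-\Big(\frac{\alpha-\beta}{\alpha+\beta}\Big)^2\Big)^{1+\gamma/2}.
\]
So $\psi\le1$, with equality on the diagonal. This is why the constant in Theorem \ref{thm:LLN} is the same for all $k$.

In the window we have $\alpha\in[1/2,3]$. If $\beta\in[1/4,6]$, then $|u-v|$ has order $W|\alpha-\beta|$. Otherwise $|u-v|\ge cW$ and $1-\psi\ge c$. Thus
\[
c\,\epsilon\varphi(d)\le1-\psi\le C\epsilon d^2
\]
with \emph{absolute} constants. Likewise $f(\alpha_0)-f(\alpha_1+O(\epsilon))$ has order $W$ with absolute constants. Lemmas \ref{lem:upper} and \ref{lem:lower} therefore apply to the two processes in (\ref{eq:sandwich}) with an absolute $c_0$. In particular $c_1$ does not depend on $K$.

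Let $\tau$ be the time at which the block ends, so that $Z_m(\tau)=m'$. By Claim \ref{cla:conc} with $x=w^{1/6}$ and a union bound, the following holds w.v.h.p.\ under $\P$, for all low $j$ simultaneously:
\begin{equation}\label{eq:H}
|\tau-s_{m'}|\le C\epsilon,\qquad|b_j-s_j|\le\epsilon,\qquad|\beta_1(Z_j(\tau))-\beta_0(j)|\le C\epsilon.
\end{equation}
Let $\epsilon'$ be a sufficiently large constant multiple of $\epsilon$.

\begin{proof}[Proof of Proposition \ref{prop:block}(a)]
Call card $l$ \emph{outer} if $s_l<1/K$ or $s_l>K$. Under $\P$, card $l$ is always removed at rate at most $\lambda_l$, and
\[
\sum_{l\ \rm outer}\lambda_l\le2(w/K+1)+\Lambda(h(K))\le4w/K.
\]
The expected number of increasing subsequences of $q$ outer cards removed by time $2$ is therefore at most $(8w/K)^q/q!^2\le(8e^2w/(Kq^2))^q$. So w.v.h.p.\ none is longer than $10W/\sqrt K$. Assume this and (\ref{eq:H}).

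By (\ref{eq:Lip}), $Y_i(r,r')\le\max_I\{|I|-\Phi(m,r)+\Phi(m',\rho(I))\}$. Fix $r$ and $I$, and let $j$ be the label of the highest card of $I$, with $j=r$ if $I$ is empty. Then $\rho(I)=Z_j(\tau)$, and all labels in $I$ lie in $[j,r]$.

Let $\beta^-=\hat\beta_0(r)$, and let $\beta^+$ be the point of $[\alpha_1/K,K\alpha_1]$ nearest to $\beta_0(j)$. Then $\beta^-\le\beta^+$ and $\hat\beta_1(\rho(I))=\beta^++O(\epsilon)$. For low $j$ this last relation follows from (\ref{eq:H}). For other $j$ both $\hat\beta_1(\rho(I))$ and $\beta^+$ equal $K\alpha_1$, by monotonicity in $j$. With $z=z(\alpha_0,\beta^--\epsilon')$ and $z'=z(\alpha_1+\epsilon',\beta^++\epsilon')$, we get
\[
\Phi(m,r)-\Phi(m',\rho(I))=|z'-z|+O(W^{1/3}).
\]

The cards $l\in I$ with $\beta^-\le\beta_0(l)\le\beta^+$ give a chain of $\Pi$ between $z$ and $z'$. Any other card of $I$ is outer, and such a card can exist only if $\beta^-=\alpha_0/K$ or $\beta^+=K\alpha_1$. In that case $\varphi(d(z))+\varphi(d(z'))\ge c_2W^{2/3}$, where $c_2$ is absolute because $K\ge2$. We now fix $K$ so that $10/\sqrt K\le c_1c_2/2$. In all cases it follows that
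\[
W^{-1/3}\big(|I|-\Phi(m,r)+\Phi(m',\rho(I))\big)\le\zeta+C-\tfrac12c_1\varphi(d(z)),
\]
where $\zeta$ is the supremum in Lemma \ref{lem:upper}, evaluated on $\Pi$. Since $|h'|\le w$, we have $|\beta_0(r)-\alpha_0|\ge(|r-r_i^*|-1)/w$. Hence
\[
\varphi(d(z))\ge c\min\{(r-r_i^*)^2w^{-5/3},w^{1/3}\}-C.
\]

Let $\xi_i$ be the least nonnegative number for which the inequality in (a) holds, with a suitably small $c$. We have shown that $\xi_i\le\zeta_++C$ w.v.h.p. By (\ref{eq:Lip}), always $\xi_i\le Cw$. Finally $\|\zeta_+\|_p\le C_p$, by (\ref{eq:sandwich}), Lemma \ref{lem:upper} and Lemma \ref{lem:transfer}(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}(b) and (c)]
For $A$-near ranks and large $w$ no truncation occurs. The points
\[
z=z(\alpha_0,\beta_0(r)+\epsilon'),\qquad z'=z(\alpha_1-\epsilon',\beta_1(r')-\epsilon')
\]
have offsets $O(A+1)$. Assume (\ref{eq:H}). A point of $\Pi$ between $z$ and $z'$ then belongs to a card $l\le r$ that is removed during the block and has $Z_l(\tau)\ge r'$. Also $Z_r(\tau)\ge r'$. Hence $X_i(r,r')\ge\ell(z,z')$, and so w.v.h.p.
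\[
W^{-1/3}\,Y_i(r,r')\ge\EM(z,z')-C.
\]
Taking $I$ empty shows that always $X_i(r,r')\ge-(m-r)$, so $Y_i(r,r')\ge-Cw$. The negative part of $Y_i(r,r')$ is now bounded by (\ref{eq:sandwich}), Lemma \ref{lem:lower}(i) and Lemma \ref{lem:transfer}(i), and the positive part by (a). This proves (b). Part (c) follows in the same way from Lemmas \ref{lem:lower}(ii) and \ref{lem:transfer}(ii).
\end{proof}

\section{Analysis of the Longest Increasing Subsequence}\label{sec:LIS}

We now combine the blocks. Adding their estimates gives Theorem \ref{thm:LLN}. For Theorems \ref{thm:Var} and \ref{thm:CLT} we first show that little is lost by forcing the subsequence through a central rank.

\subsection{Scaling of $L$}

Let $w_*$ be a large absolute constant, fixed in the proof of Lemma \ref{lem:pin}, and let $N$ be the first index with $w_N<w_*$. If $N=0$ then $n\le Ck$ and Theorem \ref{thm:LLN} is trivial, so assume $N\ge1$. Put $\omega=w_0^{1/6}=(n/\theta)^{1/6}$. For $i<N$ we have $w_i^{1/6}\le C\omega2^{-i\gamma/6}$.

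Iterating (\ref{eq:rec}) from $r_0=n=r_0^*$ gives
\[
L-2\sqrt{kn}=\max_{r_1,\dots,r_N}\Big\{\sum_{i<N}Y_i(r_i,r_{i+1})+F_N(r_N)-\Phi(m_N,r_N)\Big\}.
\]
Let $L'=F_N(m_N)-\Phi(m_N,r_N^*)$. It is independent of $Y_0,\dots,Y_{N-1}$. Since $m_N\le Ck$, we have $|L'|\le Ck$ and, by (\ref{eq:TrVar}), $\Var(L')\le Ck$. By (\ref{eq:Lip}), the quantity $F_N(r)-\Phi(m_N,r)$ is at most $L'+C$ for all $r$. It is at least $L'-C$ for $r=r_N^*$, because $m_N-r_N^*\le w_N$.

For an interval $J=[i_0,i_1)$ of block indices, let $G_J$ be the maximum of $\sum_{i\in J}Y_i(r_i,r_{i+1})$ over all $r_{i_0},\dots,r_{i_1}$. Let $U_J$ be the same maximum when $r_{i_0}$ and $r_{i_1}$ are required to be central. For every partition of $[0,N)$ into intervals,
\begin{equation}\label{eq:partition}
\sum_JU_J-C\le L-2\sqrt{kn}-L'\le\sum_JG_J+C.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:LLN}]
Use the partition into singletons. Then $U_{\{i\}}=Y_i^*$ and $G_{\{i\}}\le\xi_iw_i^{1/6}$, so Proposition \ref{prop:block} gives
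\[
\|L-2\sqrt{kn}\|_p\le C_p\sum_{i<N}w_i^{1/6}+Ck\le C_p\,\theta\omega+Ck\le C_p\,k^{5/6}n^{1/6}.\qedhere
\]
\end{proof}

\subsection{The Cost of Fixing the Endpoints}

\begin{Lem}\label{lem:pin}
If $J=[i_0,i_1)\subset[0,N)$ and $|J|\le\theta$, then
\[
\|G_J-U_J\|_4\le Cw_{i_0}^{1/6}\qquad\mbox{and}\qquad\|U_J-\E U_J\|_4\le C\sqrt{|J|}\,w_{i_0}^{1/6}.
\]
\end{Lem}

\begin{proof}
For $i_0\le i\le i_1$ we have $w_{i_0}/2\le w_i\le w_{i_0}$. In this proof we measure all the $Y_i$ in units of $w_{i_0}^{1/6}$. The variables $\eta_i=\xi_i+|Y_i^*|$ are independent, with moments bounded by absolute constants. Fix an absolute $\kappa$ with $\E\eta_i\le\kappa-1$. By Proposition \ref{prop:block}(a), we can choose $A$, and then $w_*$, so that
\[
Y_i(r,r')\le\xi_i-\kappa\quad\mbox{whenever $r$ is not $A$-near},
\]
and so that Proposition \ref{prop:block}(b) applies with this $A$.

We first fix the left endpoint. Let $g_t(r)$ be the maximum of $\sum_{t\le i<i_1}Y_i(r_i,r_{i+1})$ subject to $r_t=r$, with $g_{i_1}=0$. Let $\hat r_t$ be the smallest maximizer of $g_t$ among the $A$-near ranks. It is independent of $Y_{t-1}$. So, by Proposition \ref{prop:block}(b), $\eta_t'=|Y_{t-1}(r_{t-1}^*,\hat r_t)|$ has bounded moments.

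Take a sequence attaining $G_J$. Let $t$ be the first index in $(i_0,i_1)$ at which it is $A$-near, or $t=i_1$ if there is none. Then
\[
G_J\le\kappa+\sum_{i_0\le i<t}(\xi_i-\kappa)+g_t(\hat r_t).
\]
On the other hand, following the central ranks up to index $t-1$ and then moving to $\hat r_t$ shows that
\[
g_{i_0}(r_{i_0}^*)\ge-\sum_{i_0\le i<t-1}|Y_i^*|-\eta_t'+g_t(\hat r_t).
\]
Write $t=i_0+q$ and $S_q=\sum_{i_0\le i<t}(\eta_i-\E\eta_i)+\eta_t'$. Subtracting,
\[
0\le G_J-g_{i_0}(r_{i_0}^*)\le\kappa+\max_{1\le q\le|J|}(S_q-q).
\]
By independence of the $\eta_i$ we have $\|S_q\|_{12}\le C\sqrt q$. Hence $\E(S_q-q)_+^4\le q^{-8}\,\E S_q^{12}\le Cq^{-2}$, and summing over $q$ gives $\|G_J-g_{i_0}(r_{i_0}^*)\|_4\le C$.

To fix the right endpoint as well, take a sequence attaining $g_{i_0}(r_{i_0}^*)$, and let $t$ be its last $A$-near index in $[i_0,i_1)$. Each block $i>t$ contributes at most $\xi_i-\kappa$. Let $\hat r_t$ now be the best $A$-near endpoint for the blocks $[i_0,t)$, starting from $r_{i_0}^*$. It is independent of $Y_t$. Compare with the sequence that moves from $\hat r_t$ to $r_{t+1}^*$ and then stays central. The same calculation gives $\|g_{i_0}(r_{i_0}^*)-U_J\|_4\le C$, which proves the first bound.

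For the second, bisect $J$ repeatedly, as evenly as possible, down to singletons. When an interval $H$ is split into $H'$ and $H''$, the defect $U_H-U_{H'}-U_{H''}$ lies between $0$ and $(G_{H'}-U_{H'})+(G_{H''}-U_{H''})$. So its norm $\|\cdot\|_4$ is at most $C$. At depth $s$ there are at most $2^s$ defects, and they are independent, so their centered sum has norm at most $C2^{s/2}$. Now $U_J$ is $\sum_{i\in J}Y_i^*$ plus the sum of all the defects. The first sum, when centered, has norm at most $C\sqrt{|J|}$, and summing over $s\le\log_2|J|$ bounds the rest.
\end{proof}

\subsection{The Variance and the Central Limit Theorem}

Call the intervals $[s\theta,(s+1)\theta)\cap[0,N)$, $s=0,1,\dots$, \emph{epochs}. In epoch $s$ we have $w_i^{1/6}\le C\omega2^{-s/6}$, which is summable in $s$. Note that $\theta\omega^2$ has order $k^{2/3}n^{1/3}$.

\begin{proof}[Proof of Theorem \ref{thm:Var}]
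Apply (\ref{eq:partition}) and Lemma \ref{lem:pin} to the partition into epochs. This gives $\sqrt{\Var(L)}\le C\sqrt\theta\,\omega+C\sqrt k$, which is the upper bound.

For the lower bound we may assume that $n/k$ exceeds a large constant. Then $N\ge\theta$, and $w_i\ge w_0/2$ for $i<\theta$. Fix $i<\theta$, and split the first epoch into $\{i\}$ and the intervals on either side of it. By (\ref{eq:partition}) and Lemma \ref{lem:pin},
\[
L=Y_i^*+R+D,
\]
where $R$ is independent of $Y_i$, $D\ge0$ and $\E D\le C\omega$. Since $|\E Y_i^*|\le C\omega$, it follows that
\[
\E(L\mid Y_i)-\E L\ge Y_i^*-C\omega.
\]
By Proposition \ref{prop:block}(c), the right side exceeds $\omega$ with probability at least $c$. The variables $\E(L\mid Y_i)-\E L$ are projections of $L-\E L$ onto mutually orthogonal subspaces. Therefore
\[
\Var(L)\ge\sum_{i<\theta}\Var\big(\E(L\mid Y_i)\big)\ge c\,\theta\omega^2.\qedhere
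\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CLT}]
Here $\theta\to\infty$ and $\omega\to\infty$. Cut each epoch into at most $\ceil{\theta^{1/3}}$ intervals of size at most $\ceil{\theta^{2/3}}$, and let $S=\sum_JU_J$. By (\ref{eq:partition}) and Lemma \ref{lem:pin},
\[
\sqrt{\Var(L-S)}\le C\theta^{1/3}\omega+C\sqrt k=o(\sqrt\theta\,\omega).
\]
By Theorem \ref{thm:Var}, then, $\Var(S)\sim\Var(L)\ge c\,\theta\omega^2$, and it is enough to prove the theorem for $S$. The $U_J$ are independent, and Lemma \ref{lem:pin} gives
\[
\sum_J\E(U_J-\E U_J)^4\le C\theta^{1/3}\cdot\theta^{4/3}\omega^4=o\big(\Var(S)^2\big).
\]
Lyapunov's central limit theorem applies.
\end{proof}

\section{Analysis of Optimal Strategies}\label{sec:opt}

In this section we prove Proposition \ref{prop:Bk} and Theorem \ref{thm:opt}. From Section \ref{sec:block} we use only ranks and Theorem \ref{thm:BDJ}(iii), and we reuse its other symbols freely. By passing to subsequences, it suffices to prove Theorem \ref{thm:opt} when $k=k_n\ge2$ is either constant or tends to infinity.

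\subsection{The Constants $B_k$}

\begin{proof}[Proof of Proposition \ref{prop:Bk}]
For $k=1$ write $y=xg$. Then $v_y/x=g'$ and $0\le g\le1$, so $\int_0^1\sqrt{g'}\le1$, with equality for $g=x$.

Let $k\ge2$. The function $y=x/2+(x-1/2)_+$ has $v_y\ge1/4$ on $(0,1/2)$ and $v_y\ge1/2$ on $(1/2,1)$. This gives $B_k\ge3\sqrt2-2$. The function $y=(1-\frac{\log k}k)x$ gives $B_k\ge4\big(1-\frac{1+\log k}k\big)^{1/2}$.

For an upper bound, let $\delta_k=\max_{0\le g\le1}(g-2g^k)<1$. Then $v_y\le y'-y/(2x)+\delta_k/2$, that is,
\[
\frac{v_y}{\sqrt x}\le\Big(\frac y{\sqrt x}\Big)'+\frac{\delta_k}{2\sqrt x}.
\]
So $\int_0^1v_y\,x^{-1/2}dx\le1+\delta_k$, and Cauchy--Schwarz gives $B_k\le\sqrt{8(1+\delta_k)}<4$. The maximum defining $\delta_k$ is attained at $g=(2k)^{-1/(k-1)}$, so $1-\delta_k\ge1-g\ge c(\log k)/k$.
\end{proof}

We will also use the following consequence of convexity. If $k\ge2$, $0\le y\le x$ and $0\le\eta\le1$, then
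\begin{equation}\label{eq:mix}
\tilde y=(1-\eta)y+\eta x/2\quad\mbox{satisfies}\quad v_{\tilde y}\ge(1-\eta)v_y+\eta/4.
\end{equation}

\subsection{Upper Bound for All Strategies}

\begin{Lem}\label{lem:four}
As $n\to\infty$, $\E^\SM(L/\sqrt{kn}-4)_+\to0$, uniformly in $k$ and in the strategy $\SM$.
\end{Lem}

\begin{proof}
Along an increasing subsequence, the ranks of the cards at their times of removal decrease strictly. So $L$ is at most the length of the longest strictly decreasing subsequence in the list of all $kn$ offered ranks. The law of this list does not depend on $\SM$.

A uniform rank in $[m]$ can be written as $\ceil{nV^2}$, where $V$ has density $2vn/m$ on $[0,\sqrt{m/n}]$. This density is at most $2\sqrt{n/m}$. Generate all the variables $V$, in order, by rejection sampling from one sequence of independent uniform variables on $[0,1]$. Each uses a geometric number of terms with mean $2\sqrt{n/m}$. The total number $T$ of terms used satisfies
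\[
\E T=2k\sum_{m=1}^n\sqrt{n/m}\le4kn,\qquad\Var(T)\le4kn(1+\log n).
\]
Fix $\delta>0$. If $T\le(4+\delta)kn$, then $L$ is at most the length of the longest decreasing subsequence of the first $\floor{(4+\delta)kn}$ uniform variables. Divided by $\sqrt{kn}$, this length converges in mean to $2\sqrt{4+\delta}$. By Chebyshev's inequality and $L\le n$, the complementary event contributes $O(\delta^{-2}\log n)$ to $\E^\SM L$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(i)]
If $k_n\to\infty$, then $B_{k_n}\to4$ and Lemma \ref{lem:four} suffices. Let $k\ge2$ be fixed. Lemma \ref{lem:four} gives uniform integrability of $L/\sqrt n$, so we need only a bound in probability.

Fix a small $\epsilon>0$ and a large integer $J$. Put $x_i=(1-\epsilon)^i$, $\Delta_i=x_i-x_{i+1}$ and $n_i=\floor{nx_i}$. For $i<J$, \emph{stage $i$} reduces the deck from $n_i$ to $n_{i+1}$ cards. By Lemma \ref{lem:four}, with high probability the last $n_J$ steps contribute at most $5\sqrt{knx_J}$ to $L$. The next two statements also hold with high probability, uniformly in $i<J$ and $0\le s\le r\le n_i$.
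\begin{enumerate}
\item \emph{An increasing subsequence removed in stage $i$, whose ranks at the start of the stage lie in $(s,r]$, has length at most $2\sqrt{k\Delta_i(r-s)/x_{i+1}}+o(\sqrt n)$.}

Generate the offers by drawing independently from the deck as it was at the start of the stage, rejecting cards already removed. With high probability $(1+o(1))kn\Delta_ix_i/x_{i+1}$ draws suffice. Of these, $k\Delta_i(r-s)/x_{i+1}+o(n)$ fall in $(s,r]$. Break ties at random and apply Theorem \ref{thm:BDJ}(iii). Uniformity follows by rounding $s/n$ and $r/n$ outwards to a fine finite grid.

\item \emph{If $s'$ of the top $s$ cards survive stage $i$, then $s-s'\ge n\Delta_i(s'/n_i)^k-o(n)$.}

One of these cards must be removed at every step where all offered ranks are at most $s'$. For each value of $s'$, these events are independent and have probability at least $(s'/n_i)^k$. Apply Hoeffding's inequality and a union bound.
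\end{enumerate}

Now take any increasing subsequence. At the start of stage $i$, let $ny_i$ be the number of cards higher than all its earlier terms. Let $s_i$ be the number of these that are also higher than its terms in stage $i$. Exactly $ny_{i+1}$ of the top $s_i$ cards survive the stage. By statement 2, $0\le ny_i-s_i\le n\Delta_iv_i+o(n)$, where
\[
v_i=\frac{y_i-y_{i+1}}{\Delta_i}-\Big(\frac{y_{i+1}}{x_i}\Big)^k.
\]
In particular $v_i\ge-\epsilon$ for large $n$. By statement 1, the length of the subsequence divided by $\sqrt{kn}$ is at most
\begin{equation}\label{eq:stages}
2\sum_{i<J}\Delta_i\sqrt{(v_i)_+/x_{i+1}}+5\sqrt{x_J}+o(1).
\end{equation}

Let $y$ be the piecewise linear function with $y(x_i)=y_i$ for $i\le J$ and $y(0)=0$. Then $0\le y\le x$, $y'\ge0$, and $v_y\ge0$ on $(0,x_J)$. On $(x_{i+1},x_i)$ we have
\[
y(x)/x\le\max\{y_i/x_i,\,y_{i+1}/x_{i+1}\}\le y_{i+1}/x_i+\epsilon(1+y').
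\]
Hence $v_i\le v_y+k\epsilon(1+y')\le v_y+k\epsilon(2+v_y)$ there, and so
\[
(v_i)_+\le(1+k\epsilon)(v_y+3k\epsilon).
\]
Apply (\ref{eq:mix}) with $\eta=12k\epsilon$. The resulting $\tilde y$ lies in $\AM_k$, and $v_{\tilde y}\ge(1-\eta)(v_i)_+/(1+k\epsilon)$ on $(x_{i+1},x_i)$. So the first term of (\ref{eq:stages}) is at most $(1+O(k\epsilon))B_k$. Let $J\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{A Strategy Attaining the Bound}

Like the lower bound in \cite{Tr}, our construction uses a rising sequence of target sets. Here the strategy gives the target cards priority, and we extract a longest increasing subsequence from each set.

\begin{proof}[Proof of Theorem \ref{thm:opt}(ii)]
Let $B=\lim B_{k_n}$. By part (i), it is enough to show that $\liminf\max_\SM\E^\SM L/\sqrt{kn}\ge B$. We choose $\delta>0$ and functions $y,q,v$ on $[\delta,1]$, not depending on $n$, with the following properties.
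\begin{itemize}
\item $y$ is absolutely continuous, with $0<y(x)\le x$.
\item $q$ is continuous, and $(y/x)^{k_n}\le q$ for large $n$.
\item $v$ is bounded away from $0$ and $\infty$, and $q+v\le y'$ almost everywhere.
\item $2\int_\delta^1\sqrt{v/x}\,dx$ is as close to $B$ as we like.
\end{itemize}
If $k_n\to\infty$, take $y=(1-\delta)x$, $q=\delta$ and $v=1-2\delta$. If $k$ is fixed, obtain $y$ by applying (\ref{eq:mix}), with $\eta$ small, to a nearly optimal member of $\AM_k$. Then take $q=(y/x)^k$, and let $v$ be $v_y$ truncated at a large constant.

\medskip\noindent\underline{The strategy.}
Let $\Delta=\ceil{(n/k)^{3/4}}$ and $x_i=1-i\Delta/n$. Play rounds $i=0,1,\dots$ of $\Delta$ steps, as long as $x_{i+1}\ge\delta$. Keep a \emph{reserve}, which is initially the whole deck. At the start of round $i$, take the lowest
\[
t_i=\Big\lfloor n\int_{x_{i+1}}^{x_i}v\Big\rfloor
\]
cards out of the reserve and call them the \emph{targets} of this round. At each step, remove the first offered target if there is one, and otherwise the lowest offered card. If the reserve cannot supply the targets, the strategy \emph{fails}. After a failure, or after the last round, always remove the lowest offered card. The reserve and the targets are determined by the cards already removed, so this is a $(k,n)$ strategy.

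\medskip\noindent\underline{Failure is unlikely.}
The reserve always consists of the top cards of the deck, and one of its cards is removed only when all $k$ offers belong to it. With high probability, the number of such removals stays within $n^{2/3}$ of the sum of their conditional probabilities at all times.

Let $R_m$ be the size of the reserve when $m$ cards remain, before any targets are taken out at that time. Suppose no failure has yet occurred. Let $m'\ge m$ be smallest with $R_{m'}\ge ny(m'/n)$, which exists since $R_n=n$. At deck sizes $l$ strictly between $m$ and $m'$, a reserve card is removed with conditional probability at most $(R_l/l)^k\le q(l/n)$. The targets taken out between the two times number at most $n\int_{m/n}^{m'/n}v+O(\Delta)$. Hence
\[
R_m\ge ny(m'/n)-n\int_{m/n}^{m'/n}(q+v)-o(n)\ge ny(m/n)-o(n)\ge ny(\delta)-o(n).
\]
Since $t_i=O(\Delta)=o(n)$, the probability of failure tends to $0$.

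\medskip\noindent\underline{The gain in one round.}
Condition on the past at the start of a round $i$ in which the targets are supplied, and put $\mu_i=kt_i\Delta/(nx_i)$. Uniformly in $i$, $t_i$ has order $(n/k)^{3/4}$ and $\mu_i$ has order $(n/k)^{1/2}$. So $\mu_i\to\infty$, $\mu_i=o(t_i)$ and $kt_i=o(n)$. Until $\mu_i$ targets have been removed, each step removes one with probability at least
\[
1-\Big(1-\frac{t_i-\mu_i}{nx_i}\Big)^k=(1-o(1))\frac{\mu_i}\Delta.
\]
Thus, with probability $1-o(1)$, at least $(1-o(1))\mu_i$ targets are removed in the round. The rule treats the targets symmetrically, so given their number, the removed targets appear in uniformly random relative order. By Theorem \ref{thm:BDJ}(iii) and Cauchy--Schwarz, their longest increasing subsequence has expected length at least
\[
(2-o(1))\sqrt{\mu_i}\ge(2-o(1))\sqrt{kn}\int_{x_{i+1}}^{x_i}\sqrt{v/x}\,dx.
\]

The targets of each round are higher than those of earlier rounds, so these subsequences can be concatenated. Summing over the rounds gives
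\[
\E^\SM L\ge(2-o(1))\sqrt{kn}\int_\delta^1\sqrt{v/x}\,dx,
\]
which completes the proof.
\end{proof}

\end{document}
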